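\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Sph}{\mathbb S}
\newcommand{\V}{\mathsf V}
\newcommand{\dpair}{\mathfrak d_p}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
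\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\title{Rigidity of partition invariance:\\ $p$-th variation along stopping times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quadratic variation of a continuous semimartingale is the same along all sequences of partitions by stopping times with vanishing mesh. We prove converses to this fact. For $p>1$, $p\ne2$, no continuous process in $\R^d$ has a nonzero $p$-th variation with this invariance property. The obstruction is pathwise and uniform: a finite list of non-anticipative sampling rules, depending only on $p$ and $d$, gives $p$-energies which disagree by a fixed factor on every nonconstant continuous path at every small scale.

For $p=2$ we show that invariance is a martingale property. A real path passes all our tests if and only if its level crossings have the statistics of a simple random walk. We characterize the real processes with invariant quadratic variation. Invariance holds at first order exactly for semimartingales, and at some polynomial rate exactly for sums of a local martingale and a process of finite $q$-variation with $q<2$.

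Finally, for fractional Brownian motion with $H\ne1/2$, every continuous adapted nondecreasing process starting from zero is the $1/H$-th variation along some sequence of partitions by stopping times.
\end{abstract}
MSC Classification: 60H05, 60G17, 60G44, 60G22, 26A45

\tableofcontents

\section{Introduction}

The pathwise It\^o formula of F\"ollmer \cite{Follmer} and its higher-order versions \cite{ContJin,ContPerkowski} apply to a continuous path $x$ together with partitions $\pi_n$ of $[0,T]$ along which the $p$-energies
\[
\V^p_{\pi_n}(x)=\sum_{[s,t]\in\pi_n}|x(t)-x(s)|^p
\]
converge. The limit, called the $p$-th variation, supplies the It\^o correction. The calculus is therefore canonical only to the extent that this limit does not depend on $(\pi_n)$. Partitions chosen with knowledge of the whole path can give Brownian motion any quadratic variation \cite{DOS,Freedman}, so some restriction is needed. Two kinds have been used.

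The first is to fix the partitions in advance, as in \cite{ContDas,Dudley}. Cont \cite{Cont} recently introduced, for every $p>1$, the class of $p$-rough paths, whose energies converge uniformly over shifted uniform grids. He showed that the limit survives small perturbations of the grids, and that the class contains almost every path of fractional Brownian motion with $H=1/p$. In this theory the exponent $2$ has no distinguished role.

The second is the restriction of stochastic calculus: sampling times may depend on the path, but only on its past. A continuous semimartingale has the same quadratic variation along all such partitions \cite[Theorem II.22]{Protter}. Pathwise and model-free constructions of the It\^o integral rely on this, since they sample the path each time it has moved by a given amount \cite{Bichteler,Karandikar,Vovk}. For $p\ne2$ the evidence is limited to examples. Cont and Perkowski \cite{ContPerkowski} expected fractional Brownian motion to have its usual $1/H$-th variation along level-crossing partitions. Das, \L ochowski, Matsuda and Perkowski \cite{DLMP} proved that the limit exists and conjectured, from simulations, that it is different. Das and Schied \cite{DasSchied} found that, within one family of random series, only $H=1/2$ gives invariance along deterministic refining sequences.

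Two questions remain. Is there any class of paths, for instance a subclass of the $p$-rough paths, whose $p$-th variation does not depend on the non-anticipative sampling scheme? And when $p=2$, what does such invariance say about a process? This paper answers both.

\subsection{Overview}

Our main result, Theorem~\ref{thm:rigidity}, is that for $p\ne2$ there is no such class. For each dimension $d$ there are finitely many non-anticipative rules and a constant $c>0$ with the following property. On every nonconstant continuous path in $\R^d$, at every small scale, one of the rules changes the $p$-energy by a relative amount at least $c$. No regularity, scaling or probabilistic assumption is made. It follows that a continuous process whose $p$-th variation is the same along all stopping-time partitions has either $p=2$ or zero variation (Corollary~\ref{cor:process}). In dimension one the discrepancy can be computed: two classical sampling schemes give limits in the ratio $p-1$ (Proposition~\ref{prop:kagi}).

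The mechanism is a conditional form of the cancellation of coarse-graining errors studied in \cite{Cont}. Removing a sampling point changes the energy by an interaction between a past and a future increment. For a grid fixed in advance, these interactions only need to cancel on average. If the removal may depend on the past, they must cancel conditionally on the past. In finite dimension this forces the sampled path to behave as a martingale, and hence to scale diffusively.
\[
\boxed{\ \text{Invariance under stopping rules}\ \Longrightarrow\ \text{Conditional cancellation}\ \Longrightarrow\ p=2\ }
\]

We then describe the case $p=2$ for real paths and processes. Theorem~\ref{thm:levy} is a characterization of L\'evy type for a single path: invariance holds if and only if the signs of the level crossings look like fair coin tosses. Theorem~\ref{thm:characterization} characterizes the processes whose quadratic variation is the same along all stopping-time partitions. Theorem~\ref{thm:decomposition} recovers a martingale decomposition from the speed of convergence. In particular, a continuous process is a semimartingale if and only if, after localization, partitions with oscillation at most $\eps$ give energies within $O(\eps)$ of each other in $L^1$. Without a rate there may be no decomposition (Example~\ref{ex:rotation}).

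For fractional Brownian motion with $H\ne1/2$ the failure of invariance is total: stopping times can produce any prescribed continuous adapted variation (Theorem~\ref{thm:fbm}).

Several ideas come from earlier work. The signs of level crossings were used in \cite{TKT} to derive the exponent $2$ from a trading game, and in \cite{JonesRolls} to characterize local martingales. In both, a fairness or martingale condition plays the role that partition invariance plays here. One implication in Theorem~\ref{thm:levy} adapts Agafonov's theorem on normal sequences \cite{Agafonov}. Lemma~\ref{lem:walk} is a stochastic relative of the fact that infinite snowflaked metric spaces do not embed isometrically in finite dimension \cite{LRW}. Passing to the limit in discrete Doob decompositions is classical \cite{BSV,FollmerDirichlet,Rao}; what is new in Section~\ref{sec:martingale} is that the required drift bounds follow from the energies alone. Theorem~\ref{thm:fbm} is a non-anticipative counterpart of \cite[Theorem 7.4]{DOS}, and exploits predictability at many scales in the spirit of \cite{Rogers}.

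The constant $c$ in Theorem~\ref{thm:rigidity} comes from compactness and is not explicit. We do not address the particular comparison of constants conjectured in \cite{DLMP}.

\subsection{Outline}

Section~\ref{sec:partitions} defines the partitions and computes their coarse-graining errors. Section~\ref{sec:rigidity} proves the rigidity of the exponent. Sections~\ref{sec:levy} and~\ref{sec:martingale} treat $p=2$, for paths and for processes respectively. Section~\ref{sec:fbm} concerns fractional Brownian motion, and Section~\ref{sec:calculus} draws the consequences for pathwise calculus.

\section{Non-anticipative partitions and coarse-graining}\label{sec:partitions}

\subsection{Optional $p$-th variation}

Fix $T>0$ and $p>1$. A partition is a finite subset $\pi$ of $[0,T]$ containing $0$ and $T$. We write $I\in\pi$ when $I=[s,t]$ is one of its cells, and $|\pi|$ for its mesh. For $x\in C([0,T];\R^d)$, with the Euclidean norm, put
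\[
\Delta_Ix=x(t)-x(s),\qquad \V^p_\pi(x)=\sum_{I\in\pi}|\Delta_Ix|^p,\qquad \V^p_\pi(x;t)=\V^p_\pi\bigl(x(\cdot\wedge t)\bigr).
\]
Let $\omega_x$ be the modulus of continuity of $x$, and $\osc(x,\pi)$ the largest diameter of the image of a cell. Following \cite{Cont}, set
\[
\dpair(v,w)=|v+w|^p-|v|^p-|w|^p .
\]
Removing the point between two cells with increments $v$ and $w$ adds $\dpair(v,w)$ to the energy. Inserting a point in a cell of oscillation at most $\eps$ changes the energy by at most $2\eps^p$.

Processes are continuous and adapted to a filtration $(\cF_t)$ satisfying the usual conditions. A random partition is \emph{optional} if its points form a nondecreasing sequence of stopping times which is eventually equal to $T$. Inserting or removing a stopping time $\sigma$ on an event of $\cF_\sigma$ preserves this property. Let $\Pi_\eps(X)$ be the set of optional partitions with $\osc(X,\pi)\le\eps$.

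\begin{definition}[Optional $p$-th variation]\label{def:optional}
A finite random variable $A$ is the \emph{optional $p$-th variation} of $X$ if $\V^p_{\pi_n}(X)\to A$ in probability for every sequence of optional partitions with $|\pi_n|\to0$ in probability.
\end{definition}

If a limit exists along each such sequence, then interlacing two sequences shows that the limits agree.

\begin{lemma}[Mesh and oscillation]\label{lem:mesh}
The process $X$ has optional $p$-th variation $A$ if and only if $\V^p_{\pi_n}(X)\to A$ in probability whenever $\pi_n\in\Pi_{\eps_n}(X)$ and $\eps_n\to0$.
\end{lemma}

\begin{proof}
Given $\pi_n\in\Pi_{\eps_n}(X)$, add a uniform grid with $k_n$ cells, where $k_n\to\infty$ and $k_n\eps_n^p\to0$. The mesh then tends to zero, and the energy changes by at most $2k_n\eps_n^p$.

Conversely, if $|\pi_n|\to0$ in probability, choose $\eps_n\to0$ with $\Prob(\osc(X,\pi_n)<\eps_n)\to1$. Insert a point whenever the oscillation since the last point reaches $\eps_n$. The result belongs to $\Pi_{\eps_n}(X)$ and equals $\pi_n$ with probability tending to one.
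\end{proof}

\subsection{Exit partitions and thinning rules}

For a path $x$ and $\eps>0$, let $\tau_0=0$ and
\[
\tau_i=\inf\{t>\tau_{i-1}:|x(t)-x(\tau_{i-1})|=\eps\}.
\]
Let $N=N_\eps(x)$ be the largest $i$ with $\tau_i\le T$. If $x$ is nonconstant, $N_\eps(x)\to\infty$ as $\eps\to0$. The \emph{exit partition} $\{\tau_0,\dots,\tau_N,T\}$ has energy between $\eps^pN$ and $\eps^p(N+1)$. Its \emph{steps} are the unit vectors
\[
\xi_i=\eps^{-1}\bigl(x(\tau_i)-x(\tau_{i-1})\bigr)\in\Sph:=\{z\in\R^d:|z|=1\},\qquad 1\le i\le N.
\]
For each $m\ge1$, fix a finite Borel partition $\mathcal C_m$ of $\Sph$ into sets of diameter at most $1/m$. When $d=1$ these are the two singletons.

\begin{definition}[Thinning rules]\label{def:rules}
A \emph{rule} is a quadruple $\rho=(k,a,m,E)$, where $1\le k\le m$, $a$ is a residue modulo $k+1$, and $E\subset\Sph^m$ is either empty or a product of $m$ sets from $\mathcal C_m$. The associated partition consists of $0$, $T$ and the following points $\tau_i$:
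\begin{itemize}[itemsep=0pt]
\item all those with $i\equiv a+1 \pmod{k+1}$;
\item those with $i\equiv a\pmod{k+1}$, $i\ge m$ and $(\xi_{i-m+1},\dots,\xi_i)\in E$.
\end{itemize}
Its energy is denoted by $\V^p_{\eps,\rho}(x)$, and the countable set of all rules by $\cR$.
\end{definition}

Thus a rule groups the steps in blocks of length $k+1$, and looks at the last $m$ steps to decide whether to cut a block just before its final step. Applied to a process $X$, it gives an element of $\Pi_{2(k+1)\eps}(X)$.

Let $\rho_0$ be the rule $\rho$ with $E$ replaced by the empty set. Each point kept by $\rho$ and not by $\rho_0$ splits one block, so
\begin{equation}\label{eq:error}
\frac{\V^p_{\eps,\rho_0}(x)-\V^p_{\eps,\rho}(x)}{\eps^p}
=\sum_{\substack{m\le i<N\\ i\equiv a}}\mathbf 1_E(\xi_{i-m+1},\dots,\xi_i)\,
\dpair(\xi_{i-k+1}+\dots+\xi_i,\ \xi_{i+1})+O(1).
\end{equation}
The error comes from the last block and is bounded in terms of $k$ and $p$.

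\begin{definition}[Invariant paths]\label{def:invariant}
Let $\eps_n\to0$. A nonconstant path $x$ is \emph{$p$-invariant along $(\eps_n)$} if
\[
\frac{\V^p_{\eps_n,\rho}(x)}{\eps_n^pN_{\eps_n}(x)}\longrightarrow1\qquad\text{for every }\rho\in\cR .
\]
\end{definition}

This holds in particular if $x$ has the same finite nonzero $p$-th variation along the exit partitions and along each of their thinnings.

\section{Rigidity of the exponent}\label{sec:rigidity}

\subsection{Conditional cancellation for stationary walks}

\begin{lemma}[Rigidity for stationary walks]\label{lem:walk}
Let $(\xi_i)_{i\in\Z}$ be a stationary sequence in $\Sph$, let $\cG_i=\sigma(\xi_j:j\le i)$, and put $v_k=\xi_{-k+1}+\dots+\xi_0$. If $p>1$ and
\begin{equation}\label{eq:cancel}
\E\bigl[\dpair(v_k,\xi_1)\mid\cG_0\bigr]=0\qquad\text{for every }k\ge1,
\end{equation}
then $p=2$ and $\E[\xi_1\mid\cG_0]=0$.
\end{lemma}

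\begin{proof}
Write $S_0=0$, $S_n=\xi_1+\dots+\xi_n$ and $b=\E[\xi_1\mid\cG_0]$.

\emph{Step 1: the walk grows like $n^{1/p}$.} By stationarity, \eqref{eq:cancel} with $k=n$ gives $\E[|S_{n+1}|^p\mid\cG_n]=|S_n|^p+1$. So $|S_n|^p-n$ is a martingale. Stopping it when $|S_n|$ first reaches $R$ shows that this time has mean at most $(R+1)^p$. Hence
\begin{equation}\label{eq:growth}
\E|S_n|^p=n,\qquad \Prob\Bigl(\max_{i\le n}|S_i|<R\Bigr)\le\frac{(R+1)^p}{n}.
\end{equation}

\emph{Step 2: the drift is orthogonal to the remote past.} For $|v|\ge2$ and $|\xi|=1$, Taylor's formula gives
\[
|v+\xi|^p-|v|^p=p|v|^{p-2}\langle v,\xi\rangle+O(|v|^{p-2}).
\]
By \eqref{eq:cancel}, the left side has conditional mean $1$ when $v=v_k$ and $\xi=\xi_1$. Therefore, almost surely,
\begin{equation}\label{eq:orth}
\Bigl|\Bigl\langle\frac{v_k}{|v_k|},b\Bigr\rangle\Bigr|\le C\bigl(|v_k|^{1-p}+|v_k|^{-1}\bigr)\qquad\text{whenever }|v_k|\ge2 .
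\end{equation}
Consider the random compact set of asymptotic directions
\[
\Sigma=\bigcap_{R\ge1}\overline{\{v_k/|v_k|:\ |v_k|\ge R\}},
\]
and let $P$ be the orthogonal projection onto its span, with $P=0$ if $\Sigma$ is empty. Adding a fixed vector to all the $v_k$, or discarding finitely many of them, does not change $\Sigma$. So $P$ is shift invariant and $\cG_i$-measurable for every $i$. By \eqref{eq:orth}, $Pb=0$. Consequently $PS_n$ is a martingale with stationary increments, and
\begin{equation}\label{eq:diffusive}
\E|PS_n|^2=n\sigma^2,\qquad\sigma^2:=\E|P\xi_1|^2 .
\end{equation}

\emph{Step 3: the martingale carries the growth.} By compactness of $\Sph$ and the definition of $\Sigma$, we have $|Pv_k|\ge|v_k|/2$ as soon as $|v_k|$ is large enough. Thus $|v_k|\le2|Pv_k|+Z$ for all $k$, with $Z$ almost surely finite. Shifting by $n$ gives
\[
\max_{i\le n}|S_i|\le2\max_{i\le n}|S_n-S_i|\le8\max_{i\le n}|PS_i|+2Z_n,
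\]
where $Z_n$ has the law of $Z$. By \eqref{eq:diffusive} and Doob's inequality, the right side is $O(1+\sigma\sqrt n)$ in probability. By \eqref{eq:growth}, the left side is at least $(n/2)^{1/p}-1$ with probability at least $1/2$. Hence $\sigma>0$ and $p\ge2$. Jensen's inequality now yields
\[
n\sigma^2\le\E|S_n|^2\le(\E|S_n|^p)^{2/p}=n^{2/p}\qquad\text{for all }n,
\]
so $p=2$.

\emph{Step 4: the drift vanishes.} For $p=2$, \eqref{eq:cancel} reads $\langle v_k,b\rangle=0$. So $b$ is orthogonal to $L_0$, where $L_i=\operatorname{span}(\xi_j:j\le i)$. The sequence $\dim L_i$ is stationary and nondecreasing, hence almost surely constant in $i$. Thus $\xi_1\in L_0$. As $L_0$ is $\cG_0$-measurable, $b\in L_0$, and so $b=0$.
\end{proof}

\begin{remark}[Dimension one]
For $d=1$ the first conclusion can be checked by hand. Let $q$ be the conditional probability that $\xi_1=\xi_0$. The case $k=1$ of \eqref{eq:cancel} gives $q=2^{1-p}$. On $\{\xi_{-1}=\xi_0\}$, the case $k=2$ gives $q(3^p-1)=2^p$. Hence $4^p-2\cdot3^p+2=0$, whose only real roots are $1$ and $2$.
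\end{remark}

\subsection{From walks to paths}

Extend the steps $\xi_1,\dots,\xi_N$ of a path periodically to $\Z$, and shift them by a uniformly distributed index. We call the resulting stationary law on the compact space $\Sph^\Z$ the \emph{empirical law} of $(x,\eps)$.

\begin{proposition}[Limits of empirical laws]\label{prop:limit}
Let $x_n$ be paths in $\R^d$ and $\eps_n>0$, with $N_n:=N_{\eps_n}(x_n)\to\infty$. Suppose that $\V^p_{\eps_n,\rho}(x_n)/(\eps_n^pN_n)\to1$ for every $\rho\in\cR$. Then $p=2$, and $\E[\xi_1\mid\cG_0]=0$ under every weak limit point of the empirical laws $\mu_n$ of $(x_n,\eps_n)$.
\end{proposition}

\begin{proof}
Fix $k\le m$ and $E$. Divide \eqref{eq:error} by $N_n$ and sum over the residues $a$. This gives
\[
\int\mathbf 1_E(\xi_{-m+1},\dots,\xi_0)\,\dpair(v_k,\xi_1)\,d\mu_n\longrightarrow0 .
\]
Let $g$ be a continuous function of finitely many coordinates $\xi_j$, $j\le0$. It is uniformly approximated by linear combinations of such indicators with $m$ large. For fixed $k$ the function $\dpair(v_k,\xi_1)$ is bounded and continuous. Therefore $\int g\,\dpair(v_k,\xi_1)\,d\mu=0$ for every limit point $\mu$. This is \eqref{eq:cancel}. Limit points exist and are stationary, so Lemma~\ref{lem:walk} applies.
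\end{proof}

\begin{theorem}[Rigidity of the exponent]\label{thm:rigidity}
Let $d\ge1$, $p>1$ and $p\ne2$. There are a finite set of rules $\cR'\subset\cR$ and constants $c>0$, $N_0\ge1$, depending only on $p$ and $d$, such that
\[
\max_{\rho\in\cR'}\left|\frac{\V^p_{\eps,\rho}(x)}{\eps^pN_\eps(x)}-1\right|\ge c
\]
for every $x\in C([0,T];\R^d)$ and every $\eps$ with $N_\eps(x)\ge N_0$. In particular, no nonconstant continuous path is $p$-invariant along any sequence.
\end{theorem}

\begin{proof}
Enumerate $\cR$. If the statement fails, then for each $n$ there is a pair $(x_n,\eps_n)$ with at least $n$ steps for which the first $n$ rules give ratios within $1/n$ of $1$. Proposition~\ref{prop:limit} then gives $p=2$.
\end{proof}

\begin{corollary}[Rigidity for processes]\label{cor:process}
Let $X$ be a continuous adapted process in $\R^d$ with optional $p$-th variation $A$, where $p>1$. Then either $p=2$ or $A=0$ almost surely.
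\end{corollary}

\begin{proof}
Let $p\ne2$. By Lemma~\ref{lem:mesh}, $\eps^pN_\eps(X)$ and $\V^p_{\eps,\rho}(X)$, $\rho\in\cR'$, all converge to $A$ in probability as $\eps\to0$. Pass to a sequence along which they converge almost surely. On $\{A>0\}$ this contradicts Theorem~\ref{thm:rigidity}.
\end{proof}

In the same way, if $x$ is $p$-rough in the sense of \cite{Cont} and $p\ne2$, then the exit partitions or one of their thinnings in $\cR'$ fail to reproduce its variation along uniform grids.

\begin{remark}[Finite dimension is necessary]
Let $B$ be fractional Brownian motion with $H=1/p$, and regard $x(t)=B_t$ as a curve in the Hilbert space $L^2(\Omega)$. Then $\|x(t)-x(s)\|^p=|t-s|$, so every partition gives energy $T$.
\end{remark}

\subsection{An exact discrepancy in dimension one}

Let $x$ be real. Let $n_x(y,\eps)$ count the crossings of $[y,y+\eps]$ in either direction, and put
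\[
\Lambda(\eps)=\int_\R n_x(y,\eps)\,dy .
\]
The \emph{Lebesgue partition} records the successive visits to distinct points of a lattice $y+\eps\Z$. The average of its energy over $y\in[0,\eps]$ is $\eps^{p-1}\Lambda(\eps)+O(\eps^p)$.

A second scheme follows the reversals of the path. Let $\sigma_1$ be the first time at which the range of $x$ has length $\eps$. Replacing $x$ by $-x$ if necessary, assume that $x$ is then at its running maximum. Let $\sigma_2$ be the next time at which $x$ lies $\eps$ below its maximum since $\sigma_1$. Let $\sigma_3$ be the next time at which it lies $\eps$ above its minimum since $\sigma_2$, and so on. Between $\sigma_i$ and $\sigma_{i+1}\wedge T$, call $(-1)^{i+1}(x(t)-x(\sigma_i))$ the \emph{progress}. The \emph{reversal partition} $\kappa^\eps$ consists of $0$, $T$, the times $\sigma_i$, and the first times at which the progress reaches $\eps^2,2\eps^2,\dots$. It is non-anticipative and has oscillation at most $\eps+\eps^2$. The two schemes are versions of the Renko and Kagi constructions \cite{Pastukhov}.

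\begin{proposition}[The factor $p-1$]\label{prop:kagi}
If $\eps^{p-1}\Lambda(\eps)\to A<\infty$ as $\eps\to0$, then $\V^p_{\kappa^\eps}(x)\to(p-1)A$.
\end{proposition}

\begin{proof}
Let $K=K(\eps)$ be the number of times $\sigma_i$ in $[0,T]$, and $u_i$ the maximal progress between $\sigma_i$ and $\sigma_{i+1}\wedge T$. The extrema which precede and follow $\sigma_i$ bound a leg of the path of height $\eps+u_i$, and different legs do not overlap in time. Hence
\[
\Lambda(\eps')\ge\sum_{i\le K}(\eps+u_i-\eps')\qquad\text{for every }\eps'>0 .
\]
Equality holds at $\eps'=\eps$. Indeed, a crossing of an interval of length $\eps$ takes place within one leg, and a leg crosses such an interval at most once. This is the known formula for the truncated variation \cite{Loch2013,Loch2017}; see also \cite{Picard}. Thus $\Lambda(\eps')\ge\Lambda(\eps)+K(\eps-\eps')$. Taking $\eps'=(1\pm\delta)\eps$, and letting $\eps\to0$ and then $\delta\to0$, gives $\eps^pK\to(p-1)A$.

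The $K-1$ cells ending at $\sigma_2,\dots,\sigma_K$ have increments of size between $\eps-\eps^2$ and $\eps$. Apart from the first and last cells, there are at most $\Lambda(\eps)/\eps^2$ others, each of energy $\eps^{2p}$. Their total energy is $O(\eps^{p-1})$, which proves the claim.
\end{proof}

\section{Invariant paths are locally Brownian}\label{sec:levy}

From now until the end of Section~\ref{sec:martingale}, $d=1$ and $p=2$. The steps are then signs. A \emph{finite-state thinning} is a finite automaton which reads $\xi_1,\xi_2,\dots$ and keeps $\tau_i$ or not according to its state after $i$ steps. We require that, on any input, it never drops more than a fixed number $k$ of consecutive points. Every rule in $\cR$ is of this kind.

\begin{theorem}[A pathwise L\'evy characterization]\label{thm:levy}
Let $x\in C([0,T];\R)$ be nonconstant, $\eps_n\to0$ and $N_n=N_{\eps_n}(x)$. The following are equivalent.
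\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item The path $x$ is $2$-invariant along $(\eps_n)$.
\item For every $L$, each word of $\{-1,1\}^L$ occurs among the steps at scale $\eps_n$ with frequency tending to $2^{-L}$.
\item For every finite-state thinning, the quadratic energy divided by $\eps_n^2N_n$ tends to $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). Under (i), Proposition~\ref{prop:limit} shows that every limit point of the empirical laws is a martingale difference sequence of signs. Such a sequence consists of independent fair signs, which gives (ii).

Assume (ii) and fix a thinning. Let $h_i$ be the sum of the steps since the last kept point among $\tau_0,\dots,\tau_i$, so that $|h_i|\le k$. Expanding the squares shows that the energy equals
\[
\eps_n^2\Bigl(N_n+2\sum_{i<N_n}h_i\xi_{i+1}+O(1)\Bigr).
\]
Include $h_i$ in the state of the automaton, which remains finite. For a word $w$ of length $L$, let $\phi_L(w)$ be the maximum of $|\sum_{i<L}h_iw_{i+1}|$ over all reachable starting states. For independent fair signs each of these sums is a martingale with bounded increments, so $\E\phi_L\le C\sqrt L$. Averaging over windows of length $L$ gives
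\[
\Bigl|\sum_{i<N_n}h_i\xi_{i+1}\Bigr|\le\frac1L\sum_{i\le N_n-L}\phi_L(\xi_{i+1},\dots,\xi_{i+L})+O(L).
\]
By (ii), the right side is at most $N_n(C/\sqrt L+o(1))$. Letting $L\to\infty$ proves (iii).
\end{proof}

By Donsker's theorem, (ii) has the following consequence. Choose a window of $L$ steps of $x$ uniformly at random, parametrize it by the number of steps, and rescale it diffusively. As $n\to\infty$ and then $L\to\infty$, its law tends to Wiener measure. Brownian behaviour is thus forced by partition invariance alone.

Almost every nonconstant path of a continuous local martingale satisfies (ii) with $\eps_n=2^{-n}$. Indeed, by the Dambis--Dubins--Schwarz theorem its steps are the first $N_n$ terms of a sequence of independent fair signs. Since $N_n$ grows at least geometrically, Hoeffding's inequality and the Borel--Cantelli lemma apply.

\begin{corollary}[Infinite $2$-variation]\label{cor:2var}
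If $x$ is $2$-invariant along $(\eps_n)$ and $\limsup_n\eps_n^2N_n>0$, then $\sup_\pi\V^2_\pi(x)=\infty$. In particular, $x$ is not $1/2$-H\"older continuous.
\end{corollary}

\begin{proof}
Let $\psi_L(w)$ be the largest quadratic energy, over all partitions, of the walk with steps $w\in\{-1,1\}^L$. Brownian paths have infinite $2$-variation \cite{Freedman}, and $2$-variation is lower semicontinuous. So Donsker's theorem gives $\E\psi_L/L\to\infty$ for fair signs. Divide the steps of $x$ into disjoint windows of length $L$ and average over the $L$ offsets. By (ii),
\[
\sup_\pi\V^2_\pi(x)\ge\eps_n^2N_n\bigl(\E\psi_L/L+o(1)\bigr).
\]
Let $n\to\infty$ and then $L\to\infty$.
\end{proof}

Faber--Schauder series with independent random signs are $1/2$-H\"older. They are almost surely $2$-rough \cite{Cont}, and have the same quadratic variation along every fixed refining sequence \cite{DasSchied}. By Corollary~\ref{cor:2var}, none of their paths has this quadratic variation along the exit partitions and all their thinnings.

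\section{From partition invariance to martingale structure}\label{sec:martingale}

Let $X$ be a real continuous adapted process with $X_0=0$. For $\pi=(\tau_i)\in\Pi_\eps(X)$, write
\[
\Delta_i=X_{\tau_{i+1}}-X_{\tau_i},\qquad b_i=\E[\Delta_i\mid\cF_{\tau_i}] .
\]
Both are bounded by $\eps$ and vanish on $\{\tau_i=T\}$.

\subsection{Characterization of optional quadratic variation}

\begin{theorem}[Invariance and absence of drift]\label{thm:characterization}
The process $X$ has optional quadratic variation $A$ if and only if, whenever $\pi_n\in\Pi_{\eps_n}(X)$ and $\eps_n\to0$,
\[
\mathsf B(\pi_n):=\sum_ib_i^2\longrightarrow0
\qquad\text{and}\qquad
\mathsf C(\pi_n):=\sum_i\Var(\Delta_i\mid\cF_{\tau_i})\longrightarrow A
\]
in probability.
\end{theorem}

\begin{proof}
For $\pi\in\Pi_\eps(X)$, the sum $\mathsf B+\mathsf C$ is the compensator of $\V^2_\pi(X)=\sum\Delta_i^2$. Their difference is the terminal value of a martingale with predictable bracket at most $\eps^2(\mathsf B+\mathsf C)$. By Lenglart's inequalities \cite[Lemma I.3.30]{JS}, if either $\V^2_{\pi_n}(X)$ or $(\mathsf B+\mathsf C)(\pi_n)$ is tight, then both are, and their difference tends to zero in probability. In view of Lemma~\ref{lem:mesh}, it remains to show that invariance implies $\mathsf B(\pi_n)\to0$.

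Fix $\pi\in\Pi_\eps(X)$ and split each cell at the stopping time
\[
\sigma_i=\inf\{t\ge\tau_i:|X_t-X_{\tau_i}|\ge|b_i|/2\}\wedge\tau_{i+1}.
\]
Put $u_i=X_{\sigma_i}-X_{\tau_i}$, $w_i=X_{\tau_{i+1}}-X_{\sigma_i}$ and $b_i'=\E[w_i\mid\cF_{\sigma_i}]$. We have $|u_i|\le|b_i|/2$, with equality on $\{\sigma_i<\tau_{i+1}\}$. Outside this event $b_i'=0$. Moreover,
\[
\E\bigl[|b_i'|\mid\cF_{\tau_i}\bigr]\ge\bigl|b_i-\E[u_i\mid\cF_{\tau_i}]\bigr|\ge|b_i|/2 .
\]
Let $\pi^\pm\in\Pi_\eps(X)$ be obtained by inserting $\sigma_i$ exactly when $\pm u_ib_i'>0$. An insertion lowers the energy by $2u_iw_i$, so
\[
\V^2_{\pi^-}(X)-\V^2_{\pi^+}(X)=\sum_i\gamma_i,\qquad\gamma_i=2\sgn(u_ib_i')\,u_iw_i .
\]
These terms satisfy
\[
|\gamma_i|\le\eps|b_i|,\qquad
\E[\gamma_i\mid\cF_{\tau_i}]=|b_i|\,\E\bigl[|b_i'|\mid\cF_{\tau_i}\bigr]\ge b_i^2/2 .
\]
Now take $\pi=\pi_n$. By invariance, $\sum\gamma_i\to0$ in probability. The martingale $\sum(\gamma_i-\E[\gamma_i\mid\cF_{\tau_i}])$ has predictable bracket at most $\eps_n^2\mathsf B(\pi_n)$, and $\mathsf B(\pi_n)$ is tight. So this martingale tends to zero as well. Hence $\mathsf B(\pi_n)\to0$.
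\end{proof}

\subsection{Rates of invariance and martingale decompositions}

Define the modulus of partition dependence by
\[
r(X;\eps)=\sup_{\pi,\pi'\in\Pi_\eps(X)}\E\bigl|\V^2_\pi(X)-\V^2_{\pi'}(X)\bigr| .
\]
It can only decrease when $X$ is stopped at a stopping time $\sigma$. To see this, cut two partitions at $\sigma$ and continue both with the same exit times of size $\eps/2$.

\begin{definition}[Order of invariance]
Let $0<\beta\le1$. The process $X$ is \emph{invariant of order $\beta$} if there are increasing stopping times $T_k$ with $\Prob(T_k=T)\to1$ and constants $C_k$ such that
\[
r(X_{\cdot\wedge T_k};\eps)\le C_k\eps^\beta\qquad\text{for }0<\eps\le1 .
\]
\end{definition}

Below, finite $q$-variation has its usual pathwise meaning: $\sup_\pi\sum_{I\in\pi}|\Delta_IY|^q<\infty$ almost surely.

\begin{theorem}[Decomposition of invariant processes]\label{thm:decomposition}
\leavevmode
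\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item If $X$ is invariant of order $\beta$, then $X=M+Y$, where $M$ is a continuous local martingale and $Y$ has finite $q$-variation for every $q>2-\beta$. If $\beta=1$, then $Y$ has finite variation.
\item If $X=M+Y$, where $M$ is a continuous local martingale and $Y$ has finite $q$-variation for some $1\le q<2$, then $X$ is invariant of order $2/q-1$.
\end{enumerate}
In particular, $X$ is a semimartingale if and only if it is invariant of order $1$. It is invariant of some positive order if and only if it is the sum of a continuous local martingale and a process of finite $q$-variation for some $q<2$.
\end{theorem}

\begin{proof}
\emph{(i).} A continuous local martingale of finite $q$-variation with $q<2$ is constant. So the decomposition with $M_0=0$ is unique, and decompositions of stopped processes are consistent. We may therefore assume that $X$ is bounded and that $r(X;\eps)\le C\eps^\beta$ for $\eps\le1$.

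For $j\ge2$, let $\eps_j=2^{-j}$ and let $\tau^j_i$ be the exit times at scale $\eps_j$, truncated at $T$. They are the successive visits to distinct points of $\eps_j\Z$, so these partitions are nested. Write $\Delta^j_i$ and $b^j_i$ for their increments and drifts.

\emph{Step 1: the drift.} Fix $j$, an integer $n$ and a parity. Let $\pi^\pm$ be obtained by removing $\tau^j_i$, for $1\le i\le n$ of that parity, when $\pm\Delta^j_{i-1}b^j_i>0$. Both partitions belong to $\Pi_{3\eps_j}(X)$. A removal adds $2\Delta^j_{i-1}\Delta^j_i$ to the energy, and $|\Delta^j_{i-1}|=\eps_j$ wherever $b^j_i\ne0$. Therefore
\[
\E\bigl[\V^2_{\pi^+}(X)-\V^2_{\pi^-}(X)\bigr]=2\eps_j\,\E\sum|b^j_i|,
\]
where the sum is over the chosen indices. Adding the two parities and letting $n\to\infty$ gives
\begin{equation}\label{eq:drift}
\E\sum_{i\ge0}|b^j_i|\le\eps_j+\frac{r(X;3\eps_j)}{\eps_j}\le C\eps_j^{\beta-1}.
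\end{equation}

\emph{Step 2: approximate decompositions.} Define the c\`adl\`ag processes
\[
D^j_t=\sum_{i:\,\tau^j_i\le t}b^j_i,\qquad M^j_t=\E[X_T-D^j_T\mid\cF_t],\qquad R^j=X-M^j-D^j .
\]
We have $X_T-D^j_T=\sum_i(\Delta^j_i-b^j_i)$. The terms with $\tau^j_i>t$ have zero conditional mean given $\cF_t$, and their partial sums are dominated by $2\|X\|_\infty+\sum|b^j_i|$. Hence $M^j_0=0$ and
\[
R^j_t=X_t-\E[X_{\tau^+(t)}\mid\cF_t],
\]
where $\tau^+(t)$ is the first partition point after $t$, and $\tau^+(T)=T$. In particular $|R^j|\le2\eps_j$, and the jumps of $M^j$ are at most $5\eps_j$.

\emph{Step 3: convergence of the martingales.} Evaluate $M^{j+1}-M^j$, $R^j-R^{j+1}$ and $D^j-D^{j+1}$ at the time $\tau^{j+1}_i$, and call the values $K_i$, $Q_i$ and $F_i$. Then $K_i=Q_i+F_i$ and $|Q_i|\le3\eps_j$. Since the partitions are nested, $f_i=F_i-F_{i-1}$ satisfies $|f_i|\le2\eps_j$. From
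\[
Q_i+f_i=Q_{i-1}+(K_i-K_{i-1})
\]
and the martingale property of $K$ we obtain
\[
\E(K_i-K_{i-1})^2=\E(Q_i+f_i)^2-\E Q_{i-1}^2\le\E Q_i^2-\E Q_{i-1}^2+8\eps_j\E|f_i| .
\]
Sum over $i$ and use \eqref{eq:drift} and Fatou's lemma. This gives $\E(M^{j+1}_T-M^j_T)^2\le C\eps_j^\beta$. By Doob's inequality, $M^j$ converges to a martingale $M$ with
\begin{equation}\label{eq:martrate}
\E\sup_t|M_t-M^j_t|^2\le C\eps_j^\beta .
\end{equation}
The bound on the jumps of $M^j$ shows that $M$ is continuous.

\emph{Step 4: the remainder.} Let $Y=X-M$, so that $Y=D^j+R^j+(M^j-M)$. Over each exit step of $Y$ of size $6\eps_j$, either $D^j$ or $M^j-M$ moves by at least $\eps_j$. The endpoints of these steps are stopping times, so \eqref{eq:drift}, \eqref{eq:martrate} and the orthogonality of martingale increments give
\begin{equation}\label{eq:count}
\E N_{6\eps_j}(Y)\le\eps_j^{-1}\,\E\sum_i|b^j_i|+\eps_j^{-2}\,\E(M^j_T-M_T)^2\le C\eps_j^{\beta-2}.
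\end{equation}
An interval $I$ with $|\Delta_IY|>3\eta$ contains a complete exit step of size $\eta$. Sorting the cells of an arbitrary partition by the size of their increments, we find
\[
\sup_\pi\sum_{I\in\pi}|\Delta_IY|^q\le\bigl(2\sup_t|Y_t|\bigr)^qN_{6\eps_2}(Y)+\sum_{j\ge2}(36\eps_j)^qN_{6\eps_j}(Y).
\]
By \eqref{eq:count}, this is almost surely finite when $q>2-\beta$.

If $\beta=1$, the total variations of the $D^j$ are bounded in $L^1$ by \eqref{eq:drift}. Also $D^j\to Y$ uniformly, almost surely, by \eqref{eq:martrate}. Lower semicontinuity and Fatou's lemma show that $Y$ has finite variation.

\emph{(ii).} The $q$-variation of $Y$ on $[0,t]$ is continuous in $t$. After stopping, we may assume that it and $[M]_T$ are bounded by a constant. Let $\pi\in\Pi_\eps(X)$, and let $\tilde\pi$ be obtained by inserting the exit times of $Y$ at scale $\eps$. There are at most $C\eps^{-q}$ of these, so the energy of $X$ changes by at most $C\eps^{2-q}$. On the cells of $\tilde\pi$, the oscillation of $Y$ is at most $2\eps$ and that of $M$ is at most $3\eps$. Write
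\[
\V^2_{\tilde\pi}(X)-[M]_T=\bigl(\V^2_{\tilde\pi}(M)-[M]_T\bigr)+2\sum_{I\in\tilde\pi}\Delta_IM\,\Delta_IY+\V^2_{\tilde\pi}(Y).
\]
The first term is a stochastic integral against $M$ with integrand bounded by $6\eps$, so it is $O(\eps)$ in $L^2$. The last is at most $C\eps^{2-q}$. The middle term is at most $C\eps$ if $q=1$. If $q>1$, H\"older's inequality with $q'=q/(q-1)>2$ bounds it by
\[
C\bigl(\eps^{q'-2}\,\V^2_{\tilde\pi}(M)\bigr)^{1/q'},
\]
whose mean is at most $C\eps^{2/q-1}$. Since $2/q-1\le2-q\le1$, the claim follows.
\end{proof}

The threshold $2-\beta$ in (i) cannot be lowered. Any deterministic path of finite $(2-\beta)$-variation has $\V^2_\pi\le C\eps^\beta$ on $\Pi_\eps$, so it is invariant of order $\beta$. For $\beta<1$, such a path may have infinite $q$-variation for every $q<2-\beta$.

\subsection{Invariance without a martingale part}

Theorem~\ref{thm:characterization} says that $X$ is close to a martingale along each fine partition. The following example shows that this martingale may keep changing with the scale. An invariant process therefore need not be a Dirichlet process in the sense of \cite{FollmerDirichlet}.

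\begin{example}[A slowly rotating process]\label{ex:rotation}
Let $T=1$, and let $Z$ be a planar Brownian motion with its augmented filtration, extended by $Z_s=0$ for $s\le0$. Put $\ell(u)=\log(e/u)$ and $g(u)=(\cos\log\ell(u),\,\sin\log\ell(u))$. Define
\[
X_t=\langle g(1),Z_t\rangle-\int_0^1\langle g'(u),Z_t-Z_{t-u}\rangle\,du ,
\]
which is a continuous version of $\int_0^t\langle g(t-s),dZ_s\rangle$. Then $X$ has optional quadratic variation $1$. However, it is not the sum of a continuous local martingale and a process with zero quadratic variation along uniform grids.
\end{example}

\begin{proof}
We have $|g'(u)|=1/(u\ell(u))$ and $|g''(u)|\le C/(u^2\ell(u))$. L\'evy's modulus of continuity gives $\omega_Z(u)\le C\sqrt{u\ell(u)}$ with a random constant. Consequently, as $h\to0$,
\begin{equation}\label{eq:small}
\int_0^h|g'|\,\omega_Z\,du+h|g'(h)|\,\omega_Z(h)+h\int_h^1|g''|\,\omega_Z\,du=o(\sqrt h).
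\end{equation}
Let $t-s=h$. Splitting the integral in the definition of $X$ at $u=h$ gives
\[
X_t-X_s=\langle g(h),Z_t-Z_s\rangle+\int_h^1\langle g'(u),Z_{t-u}-Z_{s-u}\rangle\,du+o(\sqrt h).
\]
Here $Z_{t-u}-Z_{s-u}$ is the derivative in $u$ of $\int_{s-u}^{t-u}(Z_s-Z_v)\,dv$, which is bounded by $h\,\omega_Z(u)$ for $u\ge h$. Integrating by parts and using \eqref{eq:small}, we obtain, uniformly in $s$,
\begin{equation}\label{eq:rotation}
X_t-X_s=\langle g(h),Z_t-Z_s\rangle+o(\sqrt h).
\end{equation}

Let $\pi$ be optional, and let $\tau(s)$ be its last point before $s$. Since $|g|=1$, the process
\[
W^\pi_t=\int_0^t\langle g(s-\tau(s)),dZ_s\rangle
\]
is a standard Brownian motion. Integration by parts on each cell, with \eqref{eq:small} and \eqref{eq:rotation}, gives $\Delta_IX=\Delta_IW^\pi+o(\sqrt{|I|})$ uniformly over $I\in\pi$. Moreover,
\[
\V^2_\pi(W^\pi)-1=2\int_0^1(W^\pi_s-W^\pi_{\tau(s)})\,dW^\pi_s ,
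\]
which tends to zero in probability with the mesh. Minkowski's inequality gives $\V^2_\pi(X)\to1$.

On the uniform grid of step $1/n$, \eqref{eq:rotation} gives $\sum_I\Delta_IX\,\Delta_IZ-g(1/n)\to0$ in probability, and $g(1/n)$ has no limit. A decomposition with martingale part $M$ would make these sums converge to $[M,Z]_1$.
\end{proof}

\section{Fractional Brownian motion along stopping times}\label{sec:fbm}

Let $B$ be fractional Brownian motion on $[0,1]$, with $\E(B_t-B_s)^2=|t-s|^{2H}$ and its augmented natural filtration. Put $p=1/H$ and $m_p=\E|B_1|^p$. Along dyadic grids, $\V^p_\pi(B;t)\to m_pt$ uniformly in $t$, almost surely \cite[Theorem 6.5]{Cont}.

\begin{theorem}[Every variation is attained]\label{thm:fbm}
Let $H\in(0,1)$, $H\ne1/2$. Let $A$ be a continuous adapted nondecreasing process with $A_0=0$. There are optional partitions $\pi_n$ with $|\pi_n|\le2^{-n}$ such that
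\[
\sup_{t\in[0,1]}\bigl|\V^p_{\pi_n}(B;t)-A_t\bigr|\longrightarrow0\qquad\text{almost surely.}
\]
\end{theorem}

The idea is that, around a typical time, there is some scale at which the past predicts a large rise followed by a large fall. We may then either collect the large increment or wait until it has cancelled.

\begin{lemma}[Small and large energies]\label{lem:lohi}
Let $H\ne1/2$, let $0<s_0<s_1\le1$ be dyadic rationals, and let $\delta,K>0$. There are optional partitions $\pi^{\rm lo}$ and $\pi^{\rm hi}$ of $[s_0,s_1]$, with mesh at most $\delta$, such that
\[
\Prob\bigl(\V^p_{\pi^{\rm lo}}(B)\le\delta\ \text{ and }\ \V^p_{\pi^{\rm hi}}(B)\ge K\bigr)\ge1-\delta .
\]
\end{lemma}

\begin{proof}
Fix a small $\eta\in(0,1/2)$. For $J=[s,s+u]\subset[0,1]$ with $u\le s$, put
\[
Y_J(r)=u^{-H}(B_{s+ru}-B_s),\qquad -1\le r\le1 .
\]
The law of $Y_J$ does not depend on $J$, and $|\Delta_JB|^p=|J|\,|Y_J(1)|^p$.

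\emph{Step 1: prediction.} For $a,r\in(0,1]$,
\[
2\operatorname{Cov}\bigl(Y_J(a),Y_J(-r)\bigr)=a^{2H}+r^{2H}-(a+r)^{2H}.
\]
Since $2H$ is not an integer, the functions of $r$ obtained for $a=1-\eta$ and $a=1$ have different branch points, and are linearly independent. So there are $r_1,r_2\in(0,1)$ for which
\[
\zeta_J=\E\bigl[(Y_J(1-\eta),Y_J(1))\mid Y_J(-r_1),Y_J(-r_2)\bigr]
\]
is a nondegenerate Gaussian vector. It is $\cF_s$-measurable. The residual $(Y_J(1-\eta),Y_J(1))-\zeta_J$ is independent of $\zeta_J$, and its coordinates have variance at most $1$.

Call $J$ \emph{marked} if $\zeta_J\in[\lambda,2\lambda]\times[-2\lambda,-\lambda]$, an event of probability $q=q(\lambda)>0$. Call $J$ \emph{faulty} if it is marked and a coordinate of the residual has absolute value at least $\lambda/2$. If $J$ is marked and not faulty, then
\begin{equation}\label{eq:shape}
Y_J(1-\eta)>\lambda/2,\qquad Y_J(1)<-\lambda/2 .
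\end{equation}
By independence and Gaussian tail bounds,
\[
\E\bigl[(1+|Y_J(1)|^p)\mathbf 1_{\{J\text{ faulty}\}}\bigr]\le q\,f(\lambda),\qquad f(\lambda)\to0\quad(\lambda\to\infty).
\]
Choose $\lambda$ so large that $(1+\log(1/\eta))f(\lambda)\le\eta$ and $(\lambda/2)^p(s_1-s_0)\ge2K$. Put $D=\lceil q^{-1}\log(1/\eta)\rceil$.

\emph{Step 2: covering.} For large $m$, consider the dyadic subintervals of $[s_0,s_1]$ of lengths $2^{-m},2^{-2m},\dots,2^{-Dm}$. Call the maximal marked ones \emph{blocks}, and let $G$ be the measure of the part of $[s_0,s_1]$ that they do not cover. Whether $J$ is a block is known at its left endpoint, since its ancestors start no later than it does.

Increments of $B$ over intervals of lengths $u'\le u$ have correlation at most $C(u'/u)^{H\wedge(1-H)}$ in absolute value. Hence the $D$ vectors $\zeta_J$ attached to the intervals containing a given time are asymptotically independent as $m\to\infty$. Since $(1-q)^D\le\eta$, we can fix $m$ with $2^{-m}\le\delta$ and $\E G\le2\eta$. Summing over all intervals of the $D$ generations, we also have
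\[
F:=\sum_{J\text{ faulty}}|J|\bigl(1+|Y_J(1)|^p\bigr),\qquad\E F\le Dq\,f(\lambda)\le\eta .
\]

\emph{Step 3: the partitions.} Let $\pi^{\rm hi}$ be the grid of step $2^{-Dm}$ with the points interior to blocks removed. It is optional, and \eqref{eq:shape} gives
\[
\V^p_{\pi^{\rm hi}}(B)\ge(\lambda/2)^p(s_1-s_0-G-F).
\]
For each block $J=[s,s+u]$, let $\theta_J$ be the first time in $[s+(1-\eta)u,\,s+u]$ at which $B=B_s$, or $s+u$ if there is none. For $n\ge Dm$, let $\pi^{\rm lo}$ be the grid of step $2^{-n}$ with the points in each $(s,\theta_J)$ removed and each $\theta_J$ added. It is optional too.

By \eqref{eq:shape}, the cell $[s,\theta_J]$ has zero increment unless $J$ is faulty. So these cells contribute at most $F$. The rest of $[s_0,s_1]$ is a finite union of intervals, independent of $n$, of total length at most $G+\eta$. Therefore, almost surely,
\[
\limsup_{n\to\infty}\V^p_{\pi^{\rm lo}}(B)\le F+m_p(G+\eta).
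\]
Since $\E(F+G)\le3\eta$, Markov's inequality completes the proof when $\eta$ is small and $n$ is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fbm}]
Fix $n$ and let $t_k=k2^{-n}$. Choose $K$ with $\Prob(A_1>K)\le2^{-n}$, and $\delta\le4^{-n}$ with $\Prob(\omega_B(\delta)^p>4^{-n})\le2^{-n}$. On $[0,t_1]$ use a dyadic grid so fine that its energy is at most $(m_p+1)2^{-n}$ with probability at least $1-2^{-n}$.

On $[t_k,t_{k+1}]$, $k\ge1$, take the two partitions of Lemma~\ref{lem:lohi}. Follow $\pi^{\rm hi}$ until the energy of the cells completed since $t_k$ reaches $A_{t_k}-A_{t_{k-1}}$, and follow $\pi^{\rm lo}$ afterwards. The target is known at time $t_k$, so the resulting partition $\pi_n$ is optional.

Outside an event of probability at most $4\cdot2^{-n}$, every target is reached and is exceeded by at most $3\cdot4^{-n}$. The three error terms are the overshoot, the cell following the switch, and the remaining cells of $\pi^{\rm lo}$. On this event $\V^p_{\pi_n}(B;t_{k+1})=A_{t_k}+O(2^{-n})$ for all $k$. The energy of the completed cells is nondecreasing in time, and differs from the stopped energy by at most $\omega_B(2^{-n})^p$. The Borel--Cantelli lemma and the continuity of $A$ finish the proof.
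\end{proof}

\section{Application to pathwise calculus}\label{sec:calculus}

Let $p$ be an even integer, $f\in C^p(\R)$ and $X$ real. The higher-order integral of \cite{ContPerkowski} is the limit of the compensated Riemann sums
\[
\mathcal I_\pi(f,X)=\sum_{[s,t]\in\pi}\ \sum_{j=1}^{p-1}\frac{f^{(j)}(X_s)}{j!}(X_t-X_s)^j .
\]
For $f(y)=y^p$ the binomial formula gives the exact identity
\begin{equation}\label{eq:binomial}
\mathcal I_\pi(f,X)=X_T^p-X_0^p-\V^p_\pi(X).
\end{equation}

\begin{corollary}[No sampling-independent It\^o term beyond order two]
Let $p\ge4$ be even and $f(y)=y^p$. Suppose that $\mathcal I_{\pi_n}(f,X)$ converges in probability along every sequence of optional partitions with $|\pi_n|\to0$ in probability. Then the limit is $X_T^p-X_0^p$.
\end{corollary}

\begin{proof}
By \eqref{eq:binomial}, $X$ has an optional $p$-th variation. It vanishes by Corollary~\ref{cor:process}.
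\end{proof}

For fractional Brownian motion with $H=1/p$ and $p\ge4$ even, combine Theorem~\ref{thm:fbm} with the change of variable formula \cite[Theorem 1.5]{ContPerkowski}. For any $A$ as in that theorem there are optional partitions along which, almost surely,
\[
\lim_{n\to\infty}\mathcal I_{\pi_n}(f,B)=f(B_1)-f(B_0)-\frac1{p!}\int_0^1f^{(p)}(B_t)\,dA_t\qquad\text{for all }f\in C^p(\R).
\]
The It\^o term is therefore determined by the sampling scheme, even when that scheme does not look into the future.

For $p=2$, \eqref{eq:binomial} identifies the energies with the Riemann sums of $\int X\,dX$. The Bichteler--Dellacherie theorem \cite{BSV,Bichteler} recognizes a semimartingale from its integrals against all bounded simple integrands. Theorem~\ref{thm:decomposition} shows that, for a continuous process, the first-order stability of this single integral is enough.

\end{document}
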